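# A short proof of free boundary regularity for nonlinear obstacle problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Focardi, Geraci and Spadaro on the obstacle problem for nonlinear variational energies. It covers $C^{1,1}$ regularity of minimizers, $C^{1,\beta}$ regularity of the regular part of the free boundary, and $C^1$ stratification of the singular part. No result on obstacle problems is assumed. One linear identity, for the average of the Hessian over a ball, yields both the classification of blow-ups and their uniqueness at singular points. The monotonicity formulas of Weiss, Monneau and Alt–Caffarelli–Friedman, the epiperimetric inequality and the boundary Harnack principle are not needed.

## 1. Introduction

### 1.1. The theorem

Let $\Omega\subset\mathbb R^n$ be smooth, bounded and open, and let $1<p<\infty$. Let $g\in W^{1,p}(\Omega)$ and $\psi\in W^{1,p}(\Omega)\cap C^{1,1}_{loc}(\Omega)$. We minimize
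$$\int_\Omega F(x,v,\nabla v)\,dx\qquad\text{over}\qquad \mathbb K=\{v\in g+W^{1,p}_0(\Omega):\ v\ge\psi\},$$
where $\mathbb K$ is assumed nonempty. As in [FGS17], the integrand $F=F(x,z,\xi)$ belongs to $C^{2,1}_{loc}(\Omega\times\mathbb R\times\mathbb R^n)$ and satisfies:

- **(F1)** $c_1|\xi|^p-\phi(x)\le F\le c_2|\xi|^p+c_3|z|^{p^*}+\phi(x)$, with $c_1>0$, $\phi\in L^1(\Omega)$, and $p^*$ the Sobolev exponent (any exponent if $p\ge n$);
- **(F2)** $\max(|F_z|,|F_\xi|)\le\Lambda(|z|^{p-1}+|\xi|^{p-1})+\phi_2(x)$, with $\phi_2\in L^{p/(p-1)}(\Omega)$;
- **(F3)** $|F_\xi(x,z,\xi)-F_\xi(x',z',\xi)|\le\Theta(|x-x'|+|z-z'|)(1+|\xi|^{p-1})$;
- **(F4)** $\lambda^{-1}(1+|\xi|)^{p-2}I\le F_{\xi\xi}\le\lambda(1+|\xi|)^{p-2}I$.

Write $G[v]=G(x,v,\nabla v)$ for any function $G(x,z,\xi)$, and set
$$h=F_z[\psi]-\operatorname{div}F_\xi[\psi]\in L^\infty_{loc}(\Omega).$$

**Theorem.** *A minimizer exists. Let $u$ be any minimizer, and let $D\subset\Omega$ be the largest open set on which $u$ is locally bounded.*

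**(a)** *If $\phi_2\in L^s_{loc}(\Omega)$ for some $s>n/p$, then $D=\Omega$.*

**(b)** *$u\in C^{1,1}_{loc}(D)$.*

**(c)** *Suppose that, for some $c_0>0$ and $\alpha\in(0,1)$,*
$$h\ge c_0\ \text{ a.e.},\qquad \operatorname{div}\big(F_\xi(\cdot,u,\nabla\psi)\big)\in C^{0,\alpha}_{loc}.\tag{H}$$
*Then $\Gamma=D\cap\partial\{u=\psi\}$ is a disjoint union $\mathrm{Reg}\cup\mathrm{Sing}$ with the following properties.*

1. *$\mathrm{Reg}$ is relatively open in $\Gamma$, and near each of its points $\Gamma$ is a $C^{1,\alpha/2}$ hypersurface.*
2. *At each $y\in\mathrm{Sing}$ there is a nonzero matrix $M_y\ge0$, depending continuously on $y$, such that $(u-\psi)(y+x)=\frac12M_yx\cdot x+o(|x|^2)$. Thus $\mathrm{Sing}=\bigcup_{k=0}^{n-1}S_k$, where $S_k=\{y:\dim\ker M_y=k\}$. Near each of its points, $S_k$ lies in a $k$-dimensional $C^1$ submanifold. In particular, countably many such submanifolds cover $S_k$.*

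This is the main theorem of [FGS17] (Theorem 3.8 there), with one necessary correction. The printed statement has $\Omega$ in place of $D$ and assumes only $\phi_2\in L^{p/(p-1)}$. Read literally it is false, because minimizers can be unbounded; Section 5 gives an example.

The correction loses nothing. The printed conclusion $u\in C^{1,1}_{loc}(\Omega)$ forces $D=\Omega$, so we obtain the printed statement in every case in which it is true. The condition in (a) holds if $\phi_2$ is locally bounded or if $n\le3$, and it can always be arranged if $F$ does not depend on $z$. The further assumptions of [FGS17], that $g\in C^2(\overline\Omega)$ and $\psi<g$ on $\partial\Omega$, are not needed.

### 1.2. Previous proofs

For the Laplacian, the free boundary theory is due to Caffarelli [C77, C98]. The proof in [C98] uses the boundary Harnack principle at regular points and the Alt–Caffarelli–Friedman formula at singular points. Weiss [We] introduced a monotonicity formula and an epiperimetric inequality, and Monneau [M03] added a second formula for singular points. Blank [B] and Monneau [M09] treated Hölder and Dini right-hand sides.

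The proof in [FGS17] takes $C^{1,1}$ regularity from a theorem of Gerhardt. It then applies the main theorem of [FGS15], which extends the Weiss–Monneau method to Lipschitz coefficients. That step was simplified and generalized in [FGS20] and [AF]. These are the simplest complete routes to the theorem that I know. They use both quasi-monotonicity formulas, Caffarelli's classification of blow-ups, and the epiperimetric inequality.

Modern expositions of the Laplacian case [Fi, FR, Mi] also rely on monotonicity formulas. Savin and Yu [SY] avoid them at singular points by a longer iteration involving the thin obstacle problem. The papers [FS, SY] obtain finer information on the singular set, which we do not pursue.

### 1.3. What is new

The new contribution is the proof, together with the example in Section 5. Let $P(t)$ be the average of the Hessian over the ball of radius $e^{-t}$, shifted to have trace one. Let $Z_t$ be the set of directions in which the contact set meets the sphere of that radius. After a linear change of variables, integration by parts gives
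$$\dot P=\int_{Z_t}(n\,\theta\otimes\theta-I)\,d\sigma(\theta)+O(e^{-\alpha t}).$$
The three main steps of the theory then become elementary.

- **Classification of blow-ups (Lemma 3).** Since $P$ is bounded, the tangent cone of a convex contact set has isotropic second moments. By the divergence theorem it is a half-space. We never need to show beforehand that blow-ups are homogeneous.
- **Singular points (Lemma 2).** Up to an integrable error, $P$ cannot move away from a suitable positive definite matrix. This one observation gives uniqueness and continuity of blow-ups, replacing the Weiss and Monneau formulas.
- **Regular points (Lemma 4).** A quadratic barrier and odd reflection give improvement of flatness, replacing the epiperimetric inequality or boundary Harnack principle.

Several ideas are borrowed, and we prove them in the form we use.

- Nondegeneracy, convexity of global solutions and the use of Whitney's theorem are Caffarelli's [C98].
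- Following a quadratic projection across scales appears, for other problems, in [ASW, ALS]. The relevance of second moments of cones is known in potential theory [KM].
- Comparing with a nonnegative quadratic form to gain a sign is Monneau's idea [M03].
- Lemma 4 follows the usual compactness scheme for improvement of flatness; compare [DS, M09].
- Section 2 follows Fuchs [Fu], Caffarelli–Kinderlehrer [CK], and the freezing of coefficients in [FGS20].

### 1.4. Results used without proof

We use the direct method [Gi, Thm. 4.5], basic facts on harmonic and convex functions, and the following results. None involves an obstacle. In (T1) and (T2), $u\in W^{1,p}_{loc}$ is a weak solution of $\operatorname{div}a[u]=b[u]$.

**(T1)** [S, Thms. 1, 2; Morrey's embedding if $p>n$.] Suppose that
$$|a|\le C(1+|z|+|\xi|)^{p-1},\quad a\cdot\xi\ge c|\xi|^p-C(1+|z|^p),\quad |b|\le C(|z|+|\xi|)^{p-1}+b_0(x),$$
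with $c>0$, $b_0\in L^s_{loc}$ and $s>n/p$. Then $u$ is locally bounded.

**(T2)** [L, Thm. 1.7.] Suppose that $a=F_\xi$ satisfies (F3) and (F4), that $|b|\le C(1+|\xi|)^p$, and that $u$ is bounded. Then $u\in C^{1,\gamma}_{loc}$ for some $\gamma\in(0,1)$.

**(T3)** Linear theory for a uniformly elliptic matrix $A\in C^{0,\gamma}$:

- interior $W^{1,q}$ estimates for $\operatorname{div}(A\nabla v)=\operatorname{div}G$ [Gi, Thm. 10.15];
- the maximum principle and interior Schauder theory for $A:D^2v$ [GT, Thms. 9.1, 9.19, 6.2];
- the Harnack inequality $\sup_{B_d}v\le C\big(\inf_{B_d}v+d^2\|A:D^2v\|_{L^\infty(B_{2d})}\big)$ for $0\le v\in W^{2,n}(B_{2d})$ [GT, Thms. 9.20, 9.22].

**(T4)** [Wh.] Let $\Sigma\subset\mathbb R^n$ be compact, and let $y\mapsto M_y$ be a continuous matrix field on $\Sigma$. Suppose $M_y(y'-y)=o(|y'-y|)$ uniformly for $y,y'\in\Sigma$. Then some $G\in C^1(\mathbb R^n;\mathbb R^n)$ satisfies $G(y)=0$ and $DG(y)=M_y$ on $\Sigma$.

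## 2. Optimal regularity and reduction to the Laplacian

### 2.1. The equation, and proof of (a)

By (F1) and (F4) the energy is finite, coercive and weakly lower semicontinuous on $\mathbb K$. So a minimizer exists. Let $u$ be one, and put $w=u-\psi\ge0$. By (F2) the energy has first variation
$$\mu(\varphi)=\int F_\xi[u]\cdot\nabla\varphi+F_z[u]\,\varphi .$$

Let $0\le\varphi\in C_c^\infty(\Omega)$ and $\chi_\varepsilon=(1-w/\varepsilon)^+$. Minimality gives $\mu(\varphi)\ge0$. Since $0\le\varphi(1-\chi_\varepsilon)\le\varphi w/\varepsilon$, small multiples of $\varphi(1-\chi_\varepsilon)$ of either sign are admissible variations. Hence $\mu(\varphi)=\mu(\varphi\chi_\varepsilon)$. With $Y=F_\xi[u]-F_\xi[\psi]$, this reads
$$\mu(\varphi)=\int h\varphi\chi_\varepsilon+\int\chi_\varepsilon\big(Y\cdot\nabla\varphi+(F_z[u]-F_z[\psi])\varphi\big)-\frac1\varepsilon\int_{\{0<w<\varepsilon\}}\varphi\,Y\cdot\nabla w .$$

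Let $\varepsilon\to0$. The second integral tends to $0$, because $\nabla w=0$ a.e. on $\{w=0\}$. Convexity in $\xi$ and (F3) give $Y\cdot\nabla w\ge-Cw|\nabla w|$ on the support of $\varphi$. So the last term is at most $C\int_{\{0<w<\varepsilon\}}\varphi|\nabla w|$, which tends to $0$. Thus $0\le\mu(\varphi)\le\int_{\{w=0\}}h\varphi$, that is,
$$\operatorname{div}F_\xi[u]=F_z[u]-\zeta,\qquad 0\le\zeta\le h\,\mathbf 1_{\{w=0\}}.\tag{1}$$
In particular $\zeta\in L^\infty_{loc}(\Omega)$.

Using (F2) at one point $x$, and then (F3), we get $|F_\xi(x,z,0)|\le C(1+|z|^{p-1})$ for all $x$. Together with (F4), this gives the two conditions on $a=F_\xi$ in (T1). Part (a) follows with $b_0=\phi_2+\zeta$.

### 2.2. Proof of (b)

From now on all estimates are local in $D$. By (F3), $|F_{z\xi}|\le\Theta(1+|\xi|^{p-1})$. Integrating from $\xi=0$ gives $|F_z[u]|\le C(1+|\nabla u|)^p$. So (T2) yields $u\in C^{1,\gamma}$, and the right side $b$ of (1) is bounded.

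The difference quotients $v=(u(\cdot+se)-u)/s$ are uniformly bounded and solve equations $\operatorname{div}(A_s\nabla v)=\operatorname{div}G_s$. Here
$$A_s=\int_0^1F_{\xi\xi}(x,u,\nabla u+\tau s\nabla v)\,d\tau$$
is elliptic and Hölder continuous, uniformly in $s$. The fields $G_s$ are uniformly bounded, by (F3) and because the difference quotient of $b$ equals $\partial_e\int_0^1b(\cdot+\tau se)\,d\tau$. By (T3), $u\in W^{2,q}$ for every $q<\infty$. So (1) becomes
$$A:D^2u=B[u]-\zeta,\qquad A=F_{\xi\xi}[u],\quad B=F_z-\sum_i(F_{\xi_ix_i}+\xi_iF_{\xi_iz}).\tag{2}$$
Both $A$ and $B[u]$ are $C^{0,\gamma}$. Hence $u$ is $C^{2,\gamma}$ in $\{w>0\}$. Also, $A:D^2w$ is bounded.

Let $x$ be close to a given zero of $w$, with $d=\operatorname{dist}(x,\{w=0\})>0$. The Harnack inequality gives $w\le Cd^2$ in $B_d(x)$. If $\ell$ is the first-order Taylor polynomial of $\psi$ at $x$, then in $B_d(x)$
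$$|u-\ell|\le Cd^2,\qquad A:D^2(u-\ell)=B[u].$$
The Schauder estimate gives $|D^2u(x)|\le C$. Since $D^2u=D^2\psi$ a.e. on $\{w=0\}$, part (b) follows.

### 2.3. Freezing the coefficients

Assume (H). By (b), $A$ is locally Lipschitz, and
$$f:=F_z[u]-\operatorname{div}\big(F_\xi(\cdot,u,\nabla\psi)\big)\in C^{0,\alpha}_{loc}(D).$$
Expand the divergences in $f$ and $h$ by the chain rule. The second derivatives of $F$ are locally Lipschitz, so the three functions
$$f,\qquad h,\qquad B[u]-A:D^2\psi$$
differ from one another by at most $C(w+|\nabla w|)$ a.e. For $y\in\Gamma$ this error is at most $C|x-y|$. Hence $f(y)\ge c_0$, and (2) gives
$$|A(y):D^2w(x)-f(y)|\le C|x-y|^\alpha\qquad\text{for a.e. }x\in\{w>0\}.$$

For $y\in\Gamma$ define
$$T_y=\big(A(y)/f(y)\big)^{1/2},\qquad w_{y,r}(x)=r^{-2}\,w(y+rT_yx).$$
The matrix $T_y$ is continuous in $y$. On $B_{c/r}$ we have
$$|D^2w_{y,r}|\le C,\qquad|\Delta w_{y,r}-1|\le Cr^\alpha|x|^\alpha\ \text{ a.e. in }\{w_{y,r}>0\},\tag{3}$$
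with $c,C>0$ uniform for $y$ in compact subsets of $\Gamma$.

## 3. The model problem

For $0\le\eta\le\frac12$, let $\mathcal S(\eta)$ be the set of $v\in C^{1,1}(\overline B_1)$ such that
$$v\ge0,\qquad0\in\partial\{v>0\},\qquad|\Delta v-1|\le\eta|x|^\alpha\ \text{ a.e. in }\{v>0\}.$$
On $\{v=0\}\cap B_1$ we have $\nabla v=0$, and $D^2v=0$ a.e. For $r\le1$, the rescaling $v_r(x)=r^{-2}v(rx)$ belongs to $\mathcal S(\eta r^\alpha)$.

Every $v\in\mathcal S(\eta)$ is nondegenerate:
$$\sup_{B_r(x)}v\ge\frac{r^2}{4n}\qquad\text{if }x\in\overline{\{v>0\}}\text{ and }B_r(x)\subset B_1.\tag{4}$$
Indeed, by continuity we may assume $v(x)>0$. The function $v-|\cdot-x|^2/(4n)$ is subharmonic in $\{v>0\}\cap B_r(x)$, positive at $x$, and negative where $v=0$. So it is positive somewhere on $\partial B_r(x)$.

### 3.1. The averaged Hessian

Let $\sigma$ be the uniform probability measure on $\mathbb S=\partial B_1$. For matrices we use the Euclidean inner product $M:N$ and its norm. Define
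$$\mathcal P(v)=\frac In+\frac1{|B_1|}\int_{B_1}\Big(D^2v-\frac{\Delta v}{n}I\Big)dx .$$
This symmetric matrix has trace $1$, and $\mathcal P(\frac12Qx\cdot x)=Q$ for symmetric $Q$ of trace $1$. By the divergence theorem, $\mathcal P$ is continuous for the $C^1(\overline B_1)$ norm.

**Lemma 1.** *For $v\in\mathcal S(\eta)$ and $t\ge0$, put $P(t)=\mathcal P(v_{e^{-t}})$ and $Z_t=\{\theta\in\mathbb S:v(e^{-t}\theta)=0\}$. Then $P$ is Lipschitz, and for a.e. $t$*
$$\Big|\dot P(t)-\int_{Z_t}(n\,\theta\otimes\theta-I)\,d\sigma\Big|\le n\,\eta\,e^{-\alpha t}.\tag{5}$$

*Proof.* For $0<r<R<1$ consider the field
$$X(x)=\big(\max(|x|,r)^{-n}-\max(|x|,R)^{-n}\big)\,x .$$
It is the gradient of a radial $C^{1,1}$ function supported in $\overline B_R$. Integration by parts therefore gives
$$\int D^2v\,\operatorname{div}X=\int\Delta v\,DX.$$
We have $\operatorname{div}X=n(r^{-n}\mathbf 1_{B_r}-R^{-n}\mathbf 1_{B_R})$. With $\theta=x/|x|$, the trace-free part of $DX$ equals $|x|^{-n}(I-n\,\theta\otimes\theta)$ in $B_R\setminus B_r$ and vanishes elsewhere.

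Take trace-free parts and divide by $n|B_1|=|\mathbb S|$. Since $\int_{\mathbb S}(n\,\theta\otimes\theta-I)\,d\sigma=0$, we obtain
$$\mathcal P(v_r)-\mathcal P(v_R)=\int_r^R\int_{\mathbb S}\big(1-\Delta v(s\theta)\big)(n\,\theta\otimes\theta-I)\,d\sigma\,\frac{ds}s .$$
Finally, $|1-\Delta v-\mathbf 1_{\{v=0\}}|\le\eta|x|^\alpha$ a.e., and $|n\,\theta\otimes\theta-I|\le n$. ∎

The first consequence is that if $v$ is close to a quadratic form at every scale, then that form cannot drift.

**Lemma 2.** *Let $v\in\mathcal S(\eta)$ and $0<\varepsilon\le\frac1{3n}$. Suppose that*
$$|2v_r(\theta)-\mathcal P(v_r)\theta\cdot\theta|\le\varepsilon\qquad\text{for all }\theta\in\mathbb S,\ 0<r\le1.$$
*Then $|\mathcal P(v_r)-\mathcal P(v)|\le C(n,\alpha)(\varepsilon+\eta)$ for all $0<r\le1$.*

*Proof.* The hypothesis gives $P(0)\ge-\varepsilon I$, and $P(t)\theta\cdot\theta\le\varepsilon$ for $\theta\in Z_t$. Put
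$$Q=\frac{P(0)+3\varepsilon I}{1+3n\varepsilon}.$$
Then $\operatorname{tr}Q=1$, $Q\ge\varepsilon I$, and $|P(0)-Q|=3\varepsilon|nQ-I|\le C\varepsilon$. Since $P-Q$ is trace-free,
$$(P-Q):\int_{Z_t}(n\,\theta\otimes\theta-I)\,d\sigma=n\int_{Z_t}(P\theta\cdot\theta-Q\theta\cdot\theta)\,d\sigma\le0 .$$
By (5), $\frac d{dt}|P-Q|\le n\eta e^{-\alpha t}$ a.e. Hence $|P(t)-Q|\le C\varepsilon+n\eta/\alpha$ for all $t\geq 0$. ∎

### 3.2. Global solutions

Write $H(s)=\frac12(s^+)^2$.

**Lemma 3.** *Let $U\ge0$ have a Lipschitz gradient on $\mathbb R^n$. Suppose that $\Delta U=1$ in $\{U>0\}$ and $0\in\partial\{U>0\}$. Then one of the following holds:*

- *$U=\frac12Qx\cdot x$ for a symmetric matrix $Q$ of trace $1$;*
- *$U_r\to H(e\cdot x)$ locally uniformly as $r\to0$, for some unit vector $e$.*

*Proof.* **Step 1: $U$ is convex.** Suppose that $-m=\inf_{\{U>0\}}\partial_{ee}U<0$ for some unit vector $e$. Then $\partial_{ee}U\ge-m$ a.e. in $\mathbb R^n$. Take a minimizing sequence $x_k$, and let $d_k=\operatorname{dist}(x_k,\{U=0\})$.

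The functions $d_k^{-2}U(x_k+d_k\,\cdot)$ have uniformly bounded Hessians, and each vanishes with its gradient at a point of $\mathbb S$. A subsequence converges in $C^1_{loc}$ to some $V\ge0$ with $\partial_{ee}V\ge-m$. On the open set $O=B_1\cup\{V>0\}$ we have $\Delta V=1$, and the convergence is locally smooth there. So $\partial_{ee}V$ is harmonic in $O$ and attains its minimum $-m$ at $0$. It therefore equals $-m$ on the component of $O$ containing $B_1$.

Choose $x\in B_1$ with $V(x)>0$. The function $s\mapsto V(x+se)$, $s\ge0$, has second derivative $-m$ for as long as it stays positive. So it reaches $0$ with negative slope. This is impossible, since $V$ is nonnegative and $C^1$. Hence $D^2U\ge0$ a.e.

**Step 2: the contact set.** The set $K=\{U=0\}$ is convex, and $0\in\partial K$. If $K$ has empty interior, it has measure zero. Then $\Delta U=1$ in $\mathbb R^n$, so $D^2U$ is constant by Liouville's theorem. This is the first alternative.

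Otherwise, the convex cone $\mathcal C=\bigcup_{s>0}sK$ has an interior point $b$ and lies in a half-space $\{e\cdot x\le0\}$, with $|e|=1$. Apply Lemma 1 to $U\in\mathcal S(0)$. The sets $Z_t$ increase to $\mathcal C\cap\mathbb S$, so $\dot P(t)$ has a limit as $t\to\infty$. Since $P$ is bounded, that limit is zero:
$$\int_{\mathcal C\cap\mathbb S}(n\,\theta\otimes\theta-I)\,d\sigma=0.$$

Let $\omega(x)=\exp(-|x|^2/2)$. In polar coordinates, the identity $\int_0^\infty r^{n+1}e^{-r^2/2}dr=n\int_0^\infty r^{n-1}e^{-r^2/2}dr$ turns this into $\int_{\mathcal C}(I-x\otimes x)\,\omega\,dx=0$. If $\nu$ is the outer normal of $\mathcal C$, the divergence theorem for the field $(e\cdot x)\,\omega\,b$ gives
$$\int_{\partial\mathcal C}(e\cdot x)(b\cdot\nu)\,\omega\,d\mathcal H^{n-1}=\int_{\mathcal C}\big(e\cdot b-(e\cdot x)(b\cdot x)\big)\,\omega\,dx=0 .$$
On $\partial\mathcal C$ we have $e\cdot x\le0$, and $b\cdot\nu<0$ a.e. because $b$ is an interior point of a convex cone. Hence $\partial\mathcal C\subset e^\perp$, which means $\overline{\mathcal C}=\{e\cdot x\le0\}$.

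Any limit $V$ of $U_r$ as $r\to0$ is convex and vanishes on this half-space, so it depends only on $e\cdot x$. It is $C^1$, and $\Delta V=1$ in $\{e\cdot x>0\}$. Thus $V=H(e\cdot x)$. ∎

### 3.3. Flat solutions

Call $v$ *$\varepsilon$-flat* if $|v-H(\ell)|\le\varepsilon$ in $B_1$ for some affine function $\ell$ with $|\nabla\ell|=1$. We do not require $\ell(0)=0$.

Put $\kappa=3\sqrt n$. If $v\in\mathcal S(\eta)$ is $\varepsilon$-flat and $\kappa\sqrt\varepsilon\le\frac12$, then in $\overline B_{1/2}$
$$v>0\ \text{ where }\ell\ge\kappa\sqrt\varepsilon,\qquad v=0\ \text{ where }\ell\le-\kappa\sqrt\varepsilon,\qquad\text{and}\quad|\ell(0)|\le\kappa\sqrt\varepsilon.\tag{6}$$
The first claim is immediate. The second follows from (4) with $r=\kappa\sqrt\varepsilon$, since $v\le\varepsilon<r^2/(4n)$ on $\{\ell\le0\}$. The third follows from the first two, because $0\in\partial\{v>0\}$.

**Lemma 4.** *There are $\rho,\delta\in(0,\frac12)$, depending only on $n$ and $\alpha$, with $\kappa\sqrt\delta\le\frac12$ and the following property. If $0<\varepsilon\le\delta$ and $v\in\mathcal S(\delta\varepsilon)$ is $\varepsilon$-flat, then $v_\rho$ is $\rho^\alpha\varepsilon$-flat.*

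*Proof.* A harmonic function bounded by $1$ in $B_{1/5}$ differs from its second-order Taylor polynomial at $0$ by at most $C_0(n)|x|^3$ in $B_{1/10}$. Fix $\rho\le\frac1{10}$ with $C_0\rho^3<\rho^{2+\alpha}$.

Suppose no $\delta$ works. Take counterexamples $v_k,\varepsilon_k,\ell_k$ with $\delta_k\to0$, and rotate so that $\ell_k=x_n+\ell_k(0)$. Put
$$z_k=\frac{v_k-H(\ell_k)}{\varepsilon_k},\qquad d(x)=x_n+2\kappa\sqrt{\varepsilon_k}.$$
Then $|z_k|\le1$. Where $z_k>0$ we have $v_k>0$, and where $z_k<0$ we have $\ell_k>0$. Consequently
$$\Delta(\pm z_k)\ge-\delta_k\qquad\text{a.e. in }\{\pm z_k>0\}.\tag{7}$$
By (6), in $\overline B_{1/2}$ we have $z_k=0$ where $d\le0$, and $|\Delta z_k|\le\delta_k$ where $x_n>2\kappa\sqrt{\varepsilon_k}$.

Let $k$ be large, and let $y\in B_{1/4}$ satisfy $d(y)=0$. On $O=B_{1/2}\cap\{d>0\}$ consider the barrier
$$\Psi=16|x-y|^2+17n\,d(1-d).$$
It satisfies $\Psi\ge0$ and $\Delta\Psi=-2n$ in $O$, and $\Psi\ge|z_k|$ on $\partial O$. By (7), $\pm z_k-\Psi$ is subharmonic wherever it is positive. The maximum principle gives $|z_k|\le\Psi$ in $O$. For $x\in B_{1/5}\cap O$, choose $y=x-d(x)e_n$. We obtain
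$$|z_k|\le17n\,(x_n+2\kappa\sqrt{\varepsilon_k})^+\qquad\text{in }B_{1/5}.$$

By this bound and interior estimates in $\{x_n>0\}$, a subsequence of $z_k$ converges uniformly in $B_{1/5}$. The limit $z$ is harmonic in $\{x_n>0\}$ and satisfies $|z|\le\min(1,17n\,x_n^+)$. The odd reflection of $z|_{\{x_n>0\}}$ is harmonic. Its second-order Taylor polynomial is odd in $x_n$, so it equals $x_nm$ with $m$ affine and independent of $x_n$. Thus
$$|z-x_n^+m|\le C_0\rho^3\qquad\text{in }B_\rho.$$

The affine function $\tilde\ell_k=(\ell_k+\varepsilon_km)/\sqrt{1+\varepsilon_k^2|\nabla m|^2}$ has unit gradient, and
$$H(\tilde\ell_k)=H(\ell_k)+\varepsilon_k\,\ell_k^+m+O(\varepsilon_k^2).$$
Since $\ell_k\to x_n$, for large $k$ we get
$$|v_k-H(\tilde\ell_k)|\le\varepsilon_k\big(C_0\rho^3+o(1)\big)\le\varepsilon_k\rho^{2+\alpha}\qquad\text{in }B_\rho.$$
So $(v_k)_\rho$ is $\rho^\alpha\varepsilon_k$-flat, a contradiction. ∎

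From now on $\beta=\alpha/2$.

**Corollary 5.** *Let $v\in\mathcal S(\delta^2)$ be $\delta$-flat. Then $v_r\to H(e\cdot x)$ uniformly in $B_1$ as $r\to0$, for some unit vector $e$. Moreover, for $x\in B_{1/2}$ and $C=C(n,\alpha)$,*
$$v(x)>0\ \text{ if }e\cdot x>C|x|^{1+\beta},\qquad v(x)=0\ \text{ if }e\cdot x<-C|x|^{1+\beta}.$$

*Proof.* Let $r_k=\rho^k$. By Lemma 4 and induction, $v_{r_k}\in\mathcal S(\delta^2r_k^\alpha)$ is $\delta r_k^\alpha$-flat with respect to some $\ell_k$. Put $e_k=\nabla\ell_k$. Taking square roots and using the bound on $\ell_k(0)$ in (6), we find
$$\big|\sqrt{2v}-(e_k\cdot x)^+\big|\le Cr_k^{1+\beta}\qquad\text{in }B_{r_k}.$$
Comparing these bounds for $k$ and $k+1$ at the points $\pm x\in B_{r_{k+1}}$ gives $|e_{k+1}-e_k|\le Cr_k^\beta$. So $e_k\to e$, with $|e_k-e|\le Cr_k^\beta$. This proves the convergence of $v_r$.

Given $x\in B_{1/2}\setminus\{0\}$, choose $k$ with $r_{k+1}\le2|x|<r_k$. The remaining claims follow from (6), applied to $v_{r_k}$ at $x/r_k$. ∎

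## 4. Proof of (c)

Let $\mathrm{Reg}$ be the set of $y\in\Gamma$ such that $w_{y,r}\to H(e\cdot x)$ uniformly in $B_1$ as $r\to0$, for some unit vector $e$. Let $\mathrm{Sing}=\Gamma\setminus\mathrm{Reg}$.

Fix a closed ball $E\subset D$. By (3) there is $r_0>0$ such that
$$w_{y,r}\in\mathcal S(Cr^\alpha)\subset\mathcal S(\delta^2)$$
for all $r\le r_0$ and all $y\in\Gamma$ in a neighbourhood of $E$. For fixed $r$, the map $y\mapsto w_{y,r}\in C^1(\overline B_1)$ is continuous.

### 4.1. Regular points

Assertion (c1) follows from the next claim.

**Claim.** *Let $y_0\in\Gamma\cap E$, and suppose that $w_{y_0,r}$ is $\frac\delta2$-flat for some $r\le r_0$. Then near $y_0$ the set $\Gamma$ consists of regular points and is a $C^{1,\beta}$ hypersurface.*

*Proof.* For all $y\in\Gamma$ near $y_0$, the function $w_{y,r}$ is $\delta$-flat. By Corollary 5 these points are regular. In the original coordinates, the corollary gives unit vectors $\nu_y$, and constants $C,r_1>0$ independent of $y$, such that for $|x-y|<r_1$
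$$\begin{aligned}w(x)&>0&&\text{if }\ \nu_y\cdot(x-y)>C|x-y|^{1+\beta},\\ w(x)&=0&&\text{if }\ \nu_y\cdot(x-y)<-C|x-y|^{1+\beta}.\end{aligned}\tag{8}$$
Both regions are open, so neither meets $\Gamma$. Hence for $y,y'\in\Gamma$ near $y_0$, with $d=|y-y'|$,
$$|\nu_{y'}\cdot(y-y')|\le Cd^{1+\beta}.\tag{9}$$

Suppose $a=|\nu_y-\nu_{y'}|>0$, and let $x=y+d(\nu_y-\nu_{y'})/a$. Then $|x-y|=d$, $|x-y'|\le2d$, and
$$\nu_y\cdot(x-y)=\tfrac12ad,\qquad\nu_{y'}\cdot(x-y')\le Cd^{1+\beta}-\tfrac12ad .$$
Since $w(x)$ cannot be both positive and zero, (8) forces
$$|\nu_y-\nu_{y'}|\le C'|y-y'|^\beta.\tag{10}$$

Take a small cylinder centred at $y_0$, with axis $\nu_{y_0}$ and height equal to its diameter. By (8), $w>0$ near its top and $w=0$ near its bottom. So every segment from bottom to top meets $\Gamma$. By (9) and (10), any two points of $\Gamma$ in the cylinder satisfy $|\nu_{y_0}\cdot(y-y')|\le\frac12|y-y'|$. Thus $\Gamma$ is a Lipschitz graph there. By (9) the graph is differentiable with normal $\nu_y$, and by (10) it is $C^{1,\beta}$. ∎

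### 4.2. Singular points

Since $\mathrm{Reg}$ is relatively open, $\Sigma=\mathrm{Sing}\cap E$ is compact. Write $P_{y,r}=\mathcal P(w_{y,r})$. We first show that
$$\sup_{y\in\Sigma}\big\|w_{y,r}-\tfrac12P_{y,r}\,x\cdot x\big\|_{C^1(\overline B_1)}\longrightarrow0\qquad\text{as }r\to0.\tag{11}$$

Let $y_k\in\Sigma$ and $r_k\to0$. By (3) and (4), a subsequence of $w_{y_k,r_k}$ converges in $C^1_{loc}(\mathbb R^n)$ to a function $U$ satisfying the hypotheses of Lemma 3. In the second alternative of that lemma, some $U_s$ would be $\frac\delta4$-flat. Then $w_{y_k,sr_k}$ would be $\frac\delta2$-flat for large $k$, and $y_k$ would be regular by the Claim. So $U=\frac12Qx\cdot x$, and $P_{y_k,r_k}\to\mathcal P(U)=Q$. This proves (11).

Let $0<\varepsilon\le\frac1{3n}$. By (11), for all small $R$, Lemma 2 applies to $w_{y,R}$ for every $y\in\Sigma$. It gives
$$|P_{y,r}-P_{y,R}|\le C(\varepsilon+R^\alpha)\qquad\text{for all }r\le R,\ y\in\Sigma.$$
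Hence $P_{y,r}$ converges as $r\to0$, uniformly on $\Sigma$, to a matrix $P_y$ of trace $1$. Each $P_{y,r}$ is continuous in $y$, so $P_y$ is too. By (11) and $w\ge0$, we have $P_y\ge0$.

Put $M_y=T_y^{-1}P_yT_y^{-1}$. This matrix is nonzero, nonnegative and continuous in $y$. By (11), uniformly for $y\in\Sigma$,
$$w(y+x)=\tfrac12M_yx\cdot x+o(|x|^2),\qquad\nabla w(y+x)=M_yx+o(|x|).$$
Since $\nabla w=0$ on $\Sigma$, we get $M_y(y'-y)=o(|y'-y|)$ uniformly for $y,y'\in\Sigma$. By (T4) there is $G\in C^1(\mathbb R^n;\mathbb R^n)$ with $G=0$ and $DG(y)=M_y$ on $\Sigma$.

Now let $y\in S_k$, and choose $E$ centred at $y$. The matrix $M_y$ has rank $n-k$, so some $n-k$ components of $G$ have independent gradients at $y$. Near $y$, their common zero set is a $k$-dimensional $C^1$ submanifold, and it contains all singular points near $y$. Countably many such neighbourhoods cover $S_k$. This proves (c2) and completes the proof of the Theorem. ∎

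## 5. Minimizers need not be locally bounded

This section shows that $D$ cannot be replaced by $\Omega$ under the printed hypotheses of [FGS17]. It is not used in the proof above.

Let $n=7$, $p=2$, $\Omega=B_1$, $\psi=0$ and $g=1$. Take a smooth $\tau:\mathbb R\to[0,1]$ with $\tau=0$ on $(-\infty,1]$ and $\tau=1$ on $[2,\infty)$. For $N>0$ set
$$F(x,z,\xi)=\tfrac12|\xi|^2+\sin z-N|x|^{-4}\,\tau(|x|z).$$
The last term vanishes on the open set $\{|x|z<1\}$, which contains $\{x=0\}$. So $F$ is smooth. Conditions (F1) and (F2) hold because $|x|^{-4}\in L^1(B_1)$ and $|x|^{-3}\in L^2(B_1)$. Conditions (F3), (F4) and (H) are immediate, with $h=1$.

Suppose a minimizer $u$ were bounded near $0$. By (b) it would be Lipschitz near $0$, and $\tau(|x|u)$ would vanish there. Fix $0\le\varphi\in C_c^\infty(B_3)$ with $\varphi=2$ on $B_2$. For small $r$, the competitor $v=u+r^{-1}\varphi(x/r)$ lies in $\mathbb K$ and satisfies $|x|v\ge2$ on $B_{2r}\setminus B_r$. The energy of $v$ minus that of $u$ is therefore at most
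$$r^3\Big(\frac12\int|\nabla\varphi|^2\,dx-N\int_{B_2\setminus B_1}|x|^{-4}\,dx\Big)+O(r^5).$$
Fix $N$ so large that the bracket is negative. Then small $r$ contradicts minimality. So for this $F$, every minimizer is unbounded near the origin.
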